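\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{A priori estimates, uniqueness and non-degeneracy for the Choquard equation with two independent exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions of $-\Delta u+u-(|\cdot|^{-\alpha}*u^p)u^q=0$ in $\R^d$ for all $d\ge1$, $0<\alpha<d$, $p>0$ and $q\ge1$. The known theorems on a priori estimates, uniqueness and non-degeneracy require the variational relation $q=p-1$. We remove this restriction. There is at most one positive solution up to translations, and it is non-degenerate. Its logarithmic derivative is monotone in each of $\alpha$, $p$ and $q$. We obtain two-sided pointwise a priori estimates which are locally uniform on the whole set of parameters admitting a solution, and which fail at every boundary point of that set. The proofs rest on a nonlinear comparison principle, obtained by sliding along dilations.
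\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}

The subject of this paper is the equation
\begin{equation}\label{Ch}\tag{Choquard}
-\Delta u+u-(|\cdot|^{-\alpha}*u^p)\,u^q=0\quad\text{in }\R^d,
\end{equation}
where $d\ge1$ and
\[
\omega=(\alpha,p,q)\in\cP:=(0,d)\times(0,\infty)\times[1,\infty).
\]
A \emph{positive solution} is a bounded positive function $u\in C^2(\R^d)$ such that $|\cdot|^{-\alpha}*u^p$ is finite, tends to $0$ at infinity, and \eqref{Ch} holds. Neither symmetry nor finite energy is assumed.

For $q=p-1$ this is the Euler--Lagrange equation of the action
\[
\frac12\int_{\R^d}(|\nabla u|^2+u^2)-\frac1{2p}\int_{\R^d}(|\cdot|^{-\alpha}*|u|^p)|u|^p,
\]
and $(d,\alpha,p,q)=(3,1,2,1)$ gives the Choquard--Pekar equation. For $q\neq p-1$ there is no such action, and the linearized operator is not symmetric. The nonlinearity with two independent exponents has been studied mainly through its supersolutions, see \cite{MVS2,GLMM}.

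We recall the existence theory in the variational case. Put
\[
p_*=\frac{2d-\alpha}{d-2},\quad m_*=\frac{d+2}{d-2}\quad(d\ge3),\qquad p_*=m_*=\infty\quad(d=1,2).
\]

\begin{thm}[{\cite{MVS}}]\label{known}
Let $q=p-1\ge1$. If $p<p_*$, then \eqref{Ch} has a positive $H^1$ solution, and every such solution is smooth and lies in $W^{2,s}(\R^d)$ for $1<s<\infty$. If $p\ge p_*$, no positive solution decays exponentially together with its first and second derivatives.
\end{thm}

In particular these $H^1$ solutions are positive solutions in our sense. We also use the local equation
\begin{equation}\label{Mo}\tag{Model}
-\Delta u+u-u^m=0\quad\text{in }\R^d,\qquad m>1.
\end{equation}
It has a positive, exponentially decaying solution if and only if $m<m_*$, by \cite{Str} and Pohozaev's identity. Up to translations this solution $R_m$ is unique \cite{Kw}. It is radial, strictly decreasing, and comparable to $\jb{x}^{-(d-1)/2}e^{-|x|}$ \cite{GNN}. For $d=1$ it is explicit.

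\subsection{A priori estimates}

For $q=p-1$ and $2\le p<p_*$, Li \cite[Theorem 1.5]{Li} proved that radially decreasing positive solutions are bounded in $W^{2,s}$ and by $Ce^{-|x|/2}$, locally uniformly in $(\alpha,p)$. That proof uses Pohozaev identities, which are not available for $q\ne p-1$.

Let $\cE\subset\cP$ be the set of parameters for which a positive solution exists. Every positive solution is radial about some point (Proposition \ref{sym}). We write $Q_\omega$ for a positive solution centered at the origin. It is unique by Theorem \ref{uniq} below. Our estimates start from a comparison between solutions with different parameters.

\begin{thm}[Monotonicity]\label{mono}
Let $\omega=(\alpha,p,q)\in\cP$.
\begin{enumerate}
\item If $\omega'=(\alpha',p',q')\in\cE$ with $\alpha\le\alpha'$, $p\le p'$, $q\le q'$, then $\omega\in\cE$ and $Q_{\omega'}/Q_\omega$ is radially nonincreasing.
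\item If $p+q<m_*$, then $\omega\in\cE$ and $R_{p+q}/Q_\omega$ is radially nonincreasing.
\item If $\omega\in\cE$ and $q>1$, then $q<m_*$ and $Q_\omega/R_q$ is radially nonincreasing.
\end{enumerate}
\end{thm}

\begin{thm}[A priori estimates]\label{apriori}
The set $\cE$ is relatively open in $\cP$, and the following hold.
\begin{enumerate}
\item For each compact $\mathcal K\subset\cE$ and $\theta\in(0,1)$ there is $C$ such that, for $\omega\in\mathcal K$ and $x\in\R^d$,
\[
Q_\omega(x)\ge C^{-1}e^{-|x|/\theta},\qquad Q_\omega(x)+|\nabla Q_\omega(x)|+|\nabla^2Q_\omega(x)|\le Ce^{-\theta|x|}.
\]
\item If $\omega_n\in\cE$ converge to a point of $\cP\setminus\cE$, then $\|Q_{\omega_n}\|_{L^\infty}\to\infty$.
\item If $q>1$ and $p+q<m_*$, then for all $\alpha\in(0,d)$ and $x\in\R^d$,
\[
Q_\omega(x)\sim_{d,p,q}(d-\alpha)^{\frac1{p+q-1}}\jb{x}^{-\frac{d-1}2}e^{-|x|}.
\]
\end{enumerate}
\end{thm}

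Part (2) shows that the range in (1) is optimal. The constants in (3) do not depend on $\alpha$. As far as we know, Theorem \ref{mono} and Theorem \ref{apriori}(3) are new even for $q=p-1$. The next statement shows in particular that (1) contains Li's estimates.

\begin{coro}\label{range}
If $d\le2$, then $\cE=\cP$. If $d\ge3$, then $\omega\in\cE$ when
\[
p+q<m_*\quad\text{or}\quad\max\{p,q+1\}<p_*,
\]
and $\omega\notin\cE$ when $q\ge m_*$ or $\min\{p,q+1\}\ge\max\{2,p_*\}$.
\end{coro}

\subsection{Non-degeneracy and uniqueness}

For the Choquard--Pekar equation, uniqueness is due to Lieb \cite{Lieb} and Ma--Zhao \cite{MZ}; for non-degeneracy see \cite{Len}. Li \cite{Li} obtained both properties for $d\in\{3,4,5\}$, $q=p-1\ge1$ and $(\alpha,p)$ near $(d-2,2)$. Recently Fan--Li--Zhang \cite{FLZ} proved them for all $d$, $\alpha$ and $2\le p<p_*$. Xia--Zhang--Zhang \cite{XZZ} treated $\alpha\le d-2$, including $p<2$ when $\alpha=d-2$, and S.~Ma \cite{Ma} completed the range $p<2$ for $d\ge3$. All these results assume $q=p-1$, and the last three rely on the self-adjointness and Morse index of the linearized operator. We know of no earlier uniqueness theorem for $q\neq p-1$.

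The linearized operator at a positive solution $Q$ is
\[
L\phi=-\Delta\phi+\phi-q(|\cdot|^{-\alpha}*Q^p)Q^{q-1}\phi-p\big(|\cdot|^{-\alpha}*(Q^{p-1}\phi)\big)Q^q .
\]
We take its kernel among the $\phi\in C^2(\R^d)$ for which $\phi$ and $|\cdot|^{-\alpha}*(Q^{p-1}|\phi|)$ are bounded. For $p>1$ the second condition follows from the first, and by elliptic regularity this class contains the $L^2$ kernel.

\begin{thm}[Non-degeneracy]\label{nondeg}
For all $d\ge1$ and $\omega\in\cP$, every positive solution $Q$ of \eqref{Ch} satisfies $\operatorname{Ker}L=\operatorname{span}\{\partial_1Q,\dots,\partial_dQ\}$.
\end{thm}

\begin{thm}[Uniqueness]\label{uniq}
For all $d\ge1$ and $\omega\in\cP$, equation \eqref{Ch} has at most one positive solution up to translations.
\end{thm}

The method is as follows. Order positive radial functions by $u\preceq v$ if $v/u$ is nonincreasing, and let $\Phi u$ be the principal eigenfunction of $-\Delta+1$ with weight $(|\cdot|^{-\alpha}*u^p)u^{q-1}$. Modulo constant factors, solutions are the fixed points of $\Phi$. We show that $\Phi$ preserves the order, and that $\Phi(u(\lambda\,\cdot))$ lies strictly below $(\Phi u)(\lambda\,\cdot)$ for $\lambda>1$. Sliding in $\lambda$ then places every subsolution below every supersolution.

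Several ingredients come from earlier work. Proposition \ref{key} extends to two different densities a covariance inequality of \cite{FLZ}. As there, the proof combines a Gram representation with Chebyshev's inequality. The pointwise radial order was used for the linearized problem in \cite{XZZ}. Orders defined by averages over balls, and the convexity of $\log Q$ in $|x|^2$, appear in \cite{Ma}. The sliding argument is in the spirit of \cite{BN} and of Krasnosel'skii's concave operators \cite{Kr}, and the comparison with Gaussians in \S\ref{s4} is in the spirit of \cite{BGM}. The new point is to use the order on the nonlinear equation itself, where no self-adjointness is needed.

\begin{rmk}
Two questions are not settled here. First, we do not treat $q<1$. Our proofs use that $u^{q-1}$ is radially nonincreasing, and for $q<1$, $q\ne p-1$ we do not know whether solutions with $u^p\in L^1$ are unique. Second, for $d\ge3$ we have no formula for the boundary of $\cE$ beyond Corollary \ref{range}.
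\end{rmk}

\subsection{Structure of the paper and notations}

Section \ref{s2} treats Riesz potentials of radial functions and the symmetry of solutions. The comparison principle is proved in \S\ref{s3}, the a priori estimates in \S\ref{s4}, and non-degeneracy and uniqueness in \S\ref{s5}. The appendix contains a lemma on a linear eigenvalue problem.

We write $K_\alpha f=|\cdot|^{-\alpha}*f$ for $0<\alpha<d$, and $K_df=f$. With this convention we allow $\alpha=d$ and put $\overline\cP=(0,d]\times(0,\infty)\times[1,\infty)$. The parameter $(d,p,q)$ corresponds to \eqref{Mo} with $m=p+q$. Radial functions are identified with functions of $r=|x|$, and monotonicity refers to $r$ unless another variable is named. Further, $\jb{x}=(1+|x|^2)^{1/2}$, $B_r=\{|x|<r\}$, and $|\partial B_r|=2$ if $d=1$. The relation $a\sim b$ means $C^{-1}b\le a\le Cb$, and subscripts list the parameters on which $C$ depends.

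\section{Preliminaries for the Choquard equation}\label{s2}

We begin with a classical factorization of the Riesz potential on radial functions (see \cite{Ru}), and include a short proof. Let $0<\alpha<d$ and $\beta=(d-\alpha)/2$. For $f(x)=F(|x|^2)$ put
\[
Af(t)=\int_0^\infty F(t+s)s^{\beta-1}\,ds .
\]

\begin{prop}\label{rep}
There are $c,c'>0$, depending continuously on $\alpha$, such that for radial $f,g\ge0$,
\begin{align}
K_\alpha f(x)&=c\int_0^1Af(\tau|x|^2)\,\tau^{\frac\alpha2-1}(1-\tau)^{\beta-1}\,d\tau,\label{rep1}\\
\int_{\R^d}g\,K_\alpha f&=c'\int_0^\infty Af(t)\,Ag(t)\,t^{\frac\alpha2-1}\,dt.\label{rep2}
\end{align}
\end{prop}

\begin{proof}
Let $f=e^{-a|x|^2}$, so that $Af(t)=\Gamma(\beta)a^{-\beta}e^{-at}$. Insert $|x|^{-\alpha}=\Gamma(\frac\alpha2)^{-1}\int_0^\infty b^{\frac\alpha2-1}e^{-b|x|^2}db$, convolve the Gaussians, and substitute $\tau=b/(a+b)$. This gives
\[
K_\alpha f(x)=\frac{\pi^{d/2}}{\Gamma(\frac\alpha2)}\,a^{-\beta}\int_0^1e^{-a\tau|x|^2}\tau^{\frac\alpha2-1}(1-\tau)^{\beta-1}d\tau,
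\]
which is \eqref{rep1} for Gaussians. For fixed $x$, each side of \eqref{rep1} is the integral of $F$ against a positive measure on $[0,\infty)$. The two measures have the same Laplace transform, so they agree. For \eqref{rep2}, integrate \eqref{rep1} against $g$ in the variables $\sigma=|x|^2$ and $t=\tau\sigma$, and use $\frac\alpha2+\beta=\frac d2$.
\end{proof}

In particular $K_\alpha f$ is strictly decreasing when $f$ is. The next proposition is the only order property of $K_\alpha$ needed for uniqueness.

\begin{prop}\label{key}
Let $0<\alpha\le d$. Let $f,g,\eta$ be continuous, radial and nonincreasing, with $f,g>0$. Assume $f$ and $f\eta$ are $O(\jb{x}^{-\gamma})$ for some $\gamma>d-\alpha$. Then
\[
r\longmapsto\frac{\int_{B_r}g\,K_\alpha(f\eta)}{\int_{B_r}g\,K_\alpha f}\quad\text{is nonincreasing.}
\]
\end{prop}

\begin{proof}
For $\alpha=d$ the quotient is a weighted average of $\eta$ over $B_r$, and the assertion is clear. Let $\alpha<d$.

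Let $h(x)=\tilde h(|x|^2)\ge0$ be nonincreasing with $Ah$ finite, and let $b>0$. We claim that $A(h\one_{B_b})/Ah$ is nonincreasing on $\{Ah>0\}$. It vanishes for $t\ge b^2$. For $t<b^2$, the substitution $s=(b^2-t)\vartheta$ shows that it equals $I_1/(I_1+I_2)$, where
\[
I_1=\int_0^1\tilde h\big(\vartheta b^2+(1-\vartheta)t\big)\vartheta^{\beta-1}d\vartheta,\qquad
I_2=\int_1^\infty\tilde h\big(\vartheta b^2+(1-\vartheta)t\big)\vartheta^{\beta-1}d\vartheta .
\]
In the variable $t$, $I_1$ is nonincreasing and $I_2$ is nondecreasing. This proves the claim.

Write $\eta=\int_\R(\one_{\{\eta>s\}}-\one_{\{s<0\}})\,ds$. Each set $\{\eta>s\}$ is a ball, empty, or $\R^d$. So the claim with $h=f$ shows that $a_1=A(f\eta)/Af$ is nonincreasing. Given $r<r'$, put $g_1=g\one_{B_r}$ and $g_2=g\one_{B_{r'}}$. The claim with $h=g_2$ shows that $a_2=Ag_1/Ag_2$ is nonincreasing on $(0,r'^2)$. For the finite measure $d\mu=Af\,Ag_2\,t^{\frac\alpha2-1}dt$ on this interval, Chebyshev's inequality gives $\int a_1a_2\,d\mu\int d\mu\ge\int a_1\,d\mu\int a_2\,d\mu$. By \eqref{rep2} this reads
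\[
\int g_1K_\alpha(f\eta)\int g_2K_\alpha f\ \ge\ \int g_2K_\alpha(f\eta)\int g_1K_\alpha f.\qedhere
\]
\end{proof}

To vary $\alpha$ we need one more consequence of \eqref{rep1}.

\begin{prop}\label{ratio}
Let $0<\alpha<d$, and let $f>0$ be radial, $C^1$ and exponentially decaying. Put $y=-f'/f$. If $y/r$ is nonincreasing and $ry$ is nondecreasing, then $f/K_\alpha f$ is nonincreasing.
\end{prop}

\begin{proof}
The function $z=-F'/F$ satisfies $z(r^2)=y(r)/(2r)$. So $z(\sigma)$ is nonincreasing and $\sigma z(\sigma)$ is nondecreasing. For $0<\tau<1$ and $s>0$,
\[
\partial_\sigma\log\frac{F(\tau\sigma+s)}{F(\sigma)}=z(\sigma)-\tau z(\tau\sigma+s)\ge z(\sigma)-\tau z(\tau\sigma)\ge0 .
\]
By \eqref{rep1}, $K_\alpha f/f$ is a positive superposition of these quotients.
\end{proof}

We turn to symmetry. Let $u$ be a positive solution with $\omega\in\cP$, and put $V=K_\alpha u^p$ and $H=Vu^{q-1}$. Since $H\to0$ at infinity, $-\Delta u+\frac14u\le0$ outside a ball. Compare $u$ there with $Ce^{-|x|/2}+\varepsilon\sum_j\cosh(x_j/2)$ and let $\varepsilon\to0$. This gives $u\le Ce^{-|x|/2}$, so $V$ and $H$ are bounded and continuous. For $0<k<1$,
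\begin{equation}\label{barrier}
(-\Delta+1)u^k=(1-k+kH)u^k+k(1-k)u^{k-2}|\nabla u|^2\ge(1-k)u^k .
\end{equation}
This barrier lets us handle the factor $u^{p-1}$, which is unbounded when $p<1$.

Fix $k_0=1-\frac12\min\{p,1\}$ and a unit vector $\nu$, and let $\Sigma_t=\{x\cdot\nu>t\}$. Call $\psi\in C^2(\R^d)$ \emph{admissible in $\Sigma_t$} if $\psi=0$ on $\partial\Sigma_t$, $\psi_+/u^{k_0}\to0$ at infinity in $\Sigma_t$, and
\begin{equation}\label{adm}
-\Delta\psi+\psi\le qH\psi+\max\{p,1\}\,u^qK_\alpha(u^{p-1}\psi_+\one_{\Sigma_t})\quad\text{in }\Sigma_t\cap\{\psi>0\}.
\end{equation}

\begin{lem}\label{loc}
There is $\rho=\rho(u)$ with the following properties.
\begin{enumerate}
\item If $\psi$ is admissible in $\Sigma_t$ and positive somewhere in $\Sigma_t$, then $\psi/u^{k_0}$ attains its maximum over $\Sigma_t$ in $\Sigma_t\cap B_\rho$.
\item Let $\psi_n$ be admissible in $\Sigma_{t_n}$ and positive somewhere in $\Sigma_{t_n}$. Suppose $t_n\to t$ and $\psi_n\to\psi\in C^2(\R^d)$ in $C^1_{\rm loc}$. If $\psi\le0$ and $(-\Delta+1)\psi\le0$ in $\Sigma_t$, then $\psi=0$ in $\Sigma_t$.
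\end{enumerate}
\end{lem}

\begin{proof}
(1) The maximum $M>0$ is attained at some $x\in\Sigma_t$. There $\psi-Mu^{k_0}$ has a local maximum equal to $0$. By \eqref{barrier}, \eqref{adm} and $\psi_+\le Mu^{k_0}$,
\[
1-k_0\le qH(x)+\max\{p,1\}\,u(x)^{q-k_0}K_\alpha(u^{p-1+k_0})(x).
\]
Since $p-1+k_0>0$ and $q>k_0$, the right side tends to $0$ as $|x|\to\infty$.

(2) A subsequence of the maximum points from (1) converges to some $x\in\overline{\Sigma_t}$. At this point $\psi\ge0$ and $\nabla(\psi/u^{k_0})=0$, so $\psi(x)=0$ and $\nabla\psi(x)=0$. If $\psi\not\equiv0$ in $\Sigma_t$, this contradicts the strong maximum principle or Hopf's lemma.
\end{proof}

For $q=p-1$ the next result is known, see \cite{MZ,FLZ,XZZ}. We use moving planes as in \cite{GNN}.

\begin{prop}\label{sym}
For $\omega\in\cP$, every positive solution is radial and strictly decreasing about some point.
\end{prop}

\begin{proof}
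Let $x^t$ be the reflection of $x$ in $\partial\Sigma_t$, let $u^t(x)=u(x^t)$ and $V^t(x)=V(x^t)$, and put $\psi_t=u-u^t$. Then
\begin{gather*}
(-\Delta+1)\psi_t=V\big(u^q-(u^t)^q\big)+(u^t)^q(V-V^t),\\
(V-V^t)(x)=\int_{\Sigma_t}\big(|x-\xi|^{-\alpha}-|x-\xi^t|^{-\alpha}\big)\big(u^p-(u^t)^p\big)(\xi)\,d\xi .
\end{gather*}
The last kernel is positive for $x,\xi\in\Sigma_t$. For $0<b\le a$ and $s>0$ we have $a^s-b^s\le\max\{s,1\}a^{s-1}(a-b)$. Together with $\psi_t\le u$, this shows that $\psi_t$ is admissible in $\Sigma_t$. Moreover, $\psi_t\le0$ in $\Sigma_t$ implies $(-\Delta+1)\psi_t\le0$ there.

By Lemma \ref{loc}(1), $\psi_t\le0$ in $\Sigma_t$ for $t\ge\rho$. Let $t_0$ be the infimum of those $t$ such that $\psi_s\le0$ in $\Sigma_s$ for all $s\ge t$. It is finite because $u$ is positive and vanishes at infinity. Lemma \ref{loc}(2) gives $\psi_{t_0}\equiv0$. For $t>t_0$ we have $\psi_t\not\equiv0$, since $u$ is not periodic. Hopf's lemma then gives $\partial_\nu u<0$ on $\partial\Sigma_t$. Hence, for every $\nu$, a maximum point of $u$ lies on the plane of symmetry $\partial\Sigma_{t_0}$. The proposition follows.
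\end{proof}

\section{A comparison principle}\label{s3}

Let $X$ be the Banach space of functions $y$ on $(0,\infty)$ such that $(1+1/r)y(r)$ extends continuously to $[0,\infty]$, with the supremum norm of this extension. Let $X_+$ be the open cone where the extension is strictly positive on $[0,\infty]$.

For a positive radial $C^1$ function $u$ put $y_u=-u'/u$. We call $u$ a \emph{profile} if $y_u\in X_+$. Profiles decay exponentially. We identify proportional profiles, and normalize by $u(0)=1$ when taking limits. For profiles $u,v$ write
\[
u\preceq v\ \text{ if }\ y_u\le y_v,\qquad u\prec v\ \text{ if }\ y_v-y_u\in X_+ .
\]
Thus $u\preceq v$ means that $v/u$ is nonincreasing. The dilation $D_\lambda u=u(\lambda\,\cdot)$ satisfies $y_{D_\lambda u}(r)=\lambda y_u(\lambda r)$. It preserves both relations, and $\lambda\mapsto y_{D_\lambda u}$ is continuous with values in $X$. For any two profiles, $u\preceq D_\lambda v$ when $\lambda$ is large.

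A \emph{weight} is a continuous, positive, radial, strictly decreasing function that vanishes at infinity. The following lemma is proved in the appendix.

\begin{lem}\label{eig}
Let $N$ be a weight and $m>0$. There are a unique $\Lambda>0$ and, up to a constant factor, a unique positive $w\in H^1(\R^d)$ with
\[
-\Delta w+m^2w=\Lambda Nw .
\]
The function $G_m(N):=w$ is a $C^2$ profile with $y_w(\infty)=m$. If weights $N_n$ converge uniformly to $N$, then $y_{G_m(N_n)}\to y_{G_m(N)}$ in $X$.
\end{lem}

If $w_1,w_2$ are positive, radial and $-\Delta w_i=h_iw_i$, Green's formula gives
\begin{equation}\label{wr}
|\partial B_r|\,w_1w_2\,(y_{w_1}-y_{w_2})=\int_{B_r}w_1w_2\,(h_1-h_2).
\end{equation}
Whenever we use this identity, its left side tends to $0$ as $r\to\infty$.

For weights write $N_1\trianglerighteq N_2$ if $\int_{B_r}gN_1\big/\int_{B_r}gN_2$ is nonincreasing in $r$ for every continuous, positive, radial, nonincreasing $g$. This relation is transitive, and it holds when $N_1/N_2$ is nonincreasing.

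\begin{lem}\label{lin}
If $N_1\trianglerighteq N_2$ and $m_1\ge m_2$, then $G_{m_2}(N_2)\preceq G_{m_1}(N_1)$. If moreover $m_1>m_2$, then $G_{m_2}(N_2)\prec G_{m_1}(N_1)$.
\end{lem}

\begin{proof}
Let $w_i=G_{m_i}(N_i)$, with eigenvalues $\Lambda_i$, and let $g=w_1w_2$. By \eqref{wr},
\[
\Theta(r):=\frac{|\partial B_r|\,g\,(y_{w_1}-y_{w_2})}{\int_{B_r}gN_2}
=\Lambda_1\frac{\int_{B_r}gN_1}{\int_{B_r}gN_2}-\Lambda_2-(m_1^2-m_2^2)\frac{\int_{B_r}g}{\int_{B_r}gN_2}.
\]
The last quotient is strictly increasing because $N_2$ is strictly decreasing. So $\Theta$ is nonincreasing, and $\Theta(\infty)=0$ gives $\Theta\ge0$. If $m_1>m_2$, then $\Theta$ is strictly decreasing, so $y_{w_1}>y_{w_2}$ on $(0,\infty)$. In addition, $(y_{w_1}-y_{w_2})/r\to\Theta(0+)N_2(0)/d>0$ at the origin, and $y_{w_1}-y_{w_2}\to m_1-m_2>0$ at infinity.
\end{proof}

Let $\omega\in\overline\cP$ and let $u$ be an exponentially decaying weight, for instance a profile. Since $q\ge1$, the function $N_\omega[u]=(K_\alpha u^p)u^{q-1}$ is a weight. We define
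\[
\Phi_\omega u=G_1(N_\omega[u]).
\]

\begin{prop}\label{Phi}
The maps $\Phi_\omega$ have the following properties.
\begin{enumerate}
\item If $u\preceq v$, $p\le p'$ and $q\le q'$, then $\Phi_{(\alpha,p,q)}u\preceq\Phi_{(\alpha,p',q')}v$.
\item For a profile $u$ and $\lambda>1$, we have $\Phi_\omega D_\lambda u\prec D_\lambda\Phi_\omega u$ and $D_{1/\lambda}\Phi_\omega u\prec\Phi_\omega D_{1/\lambda}u$.
\item Let $u_n,u$ be weights with $u_n\le Ce^{-c|x|}$ and $u_n\to u$ pointwise. Let $\omega_n\to\omega$ in $\cP$, or $\omega_n=\omega\in\overline\cP$. Then $y_{\Phi_{\omega_n}u_n}\to y_{\Phi_\omega u}$ in $X$.
\item For $\omega\in\cP$, the centered positive solutions of \eqref{Ch} correspond bijectively to the fixed points of $\Phi_\omega$. For $\alpha=d$, a fixed point exists if and only if $p+q<m_*$, and $R_{p+q}$ is then one.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The functions $v^{q'-1}/u^{q-1}$ and $\eta=v^{p'}/u^p$ are nonincreasing. Hence
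\[
(K_\alpha v^{p'})v^{q'-1}\trianglerighteq(K_\alpha v^{p'})u^{q-1}\trianglerighteq(K_\alpha u^p)u^{q-1}.
\]
The second relation is Proposition \ref{key} with $f=u^p$ and with $gu^{q-1}$ in place of $g$. Now apply Lemma \ref{lin}.

(2) For every $\lambda>0$, $N_\omega[D_\lambda u]$ is a multiple of $N=D_\lambda N_\omega[u]$. So $\Phi_\omega D_\lambda u=G_1(N)$, while $D_\lambda\Phi_\omega u=G_\lambda(N)$. Apply the strict part of Lemma \ref{lin}.

(3) By dominated convergence, $N_{\omega_n}[u_n]\to N_\omega[u]$ pointwise. These functions are positive and monotone, and the limit is continuous and vanishes at infinity. So the convergence is uniform, and Lemma \ref{eig} applies.

(4) A fixed point solves $-\Delta u+u=\Lambda N_\omega[u]u$. Since $p+q>1$, exactly one positive multiple of it solves the equation with $\Lambda=1$. Conversely, a centered positive solution $Q$ is an exponentially decaying weight by \S\ref{s2}, and it lies in $H^1$. Thus $Q=G_1(N_\omega[Q])$ by Lemma \ref{eig}. The same argument applies to \eqref{Mo}.
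\end{proof}

A profile $u$ is a \emph{subsolution} for $\omega$ if $u\preceq\Phi_\omega u$, and a \emph{supersolution} if $\Phi_\omega u\preceq u$.

\begin{prop}[Comparison principle]\label{comp}
Let $\omega\in\overline\cP$, let $u$ be a subsolution and let $v$ be a supersolution. Then $\Phi_\omega$ has exactly one fixed point $U$, and $u\preceq U\preceq v$. Moreover $y_{\Phi_\omega^nu}\to y_U$ in $X$.
\end{prop}

\begin{proof}
The set $\{\lambda\ge1:u\preceq D_\lambda v\}$ is closed and nonempty. Let $\lambda$ be its least element. If $\lambda>1$, Proposition \ref{Phi}(1) and (2) give
\[
u\preceq\Phi_\omega u\preceq\Phi_\omega D_\lambda v\prec D_\lambda\Phi_\omega v\preceq D_\lambda v .
\]
Since $X_+$ is open, $u\prec D_{\lambda'}v$ for $\lambda'$ slightly smaller than $\lambda$, a contradiction. Hence $u\preceq v$. As this applies to every pair of a subsolution and a supersolution, there is at most one fixed point.

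The iterates $u_n=\Phi_\omega^nu$ satisfy $u\preceq u_n\preceq u_{n+1}\preceq v$. So $y_{u_n}$ increases to a function $y$ with $y_u\le y\le y_v$, and $u_n\le u$ converges pointwise to the weight $U=\exp(-\int_0^ry)$. By Proposition \ref{Phi}(3), $y_{u_{n+1}}\to y_{\Phi_\omega U}$ in $X$. Therefore $U=\Phi_\omega U$.
\end{proof}

\section{A priori estimates for the Choquard equation}\label{s4}

In this section we prove Theorems \ref{mono} and \ref{apriori} and Corollary \ref{range}. When $\Phi_\omega$ has a fixed point, we denote it by $U_\omega$, with $U_\omega(0)=1$. We put $y_\omega=y_{U_\omega}$ and $z_\omega=\lim_{r\to0}y_\omega(r)/r$. For $\omega\in\cE$ we have $Q_\omega=Q_\omega(0)U_\omega$, and the equation at the origin reads
\begin{equation}\label{amp}
Q_\omega(0)^{p+q-1}\int_{\R^d}|x|^{-\alpha}U_\omega^p\,dx=1+d\,z_\omega .
\end{equation}

\step{Step 1. A subsolution for all parameters.}
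Let $E(x)=e^{-\jb{x}}$. We show that $D_{1/\ell}E$ is a subsolution for $\omega\in\overline\cP$ when $\ell$ is large, and that one $\ell$ serves for all $\omega$ in a compact subset of $\cP$.

A computation gives $-\Delta E+E=nE$, where
\[
n=(d-1)\jb{r}^{-1}+\jb{r}^{-2}+\jb{r}^{-3},\qquad|n'|\le C_d\,r\jb{r}^{-3}.
\]
Let $N=N_\omega[E]$. We claim that
\begin{equation}\label{slope}
-N'/N\ge c\,r\jb{r}^{-2}.
\end{equation}
This is clear for $\alpha=d$. For $\alpha<d$, differentiate \eqref{rep1} with $f=E^p$, and keep only the part of the double integral where $\tau\le\frac12\jb{r}^{-2}$ and $s\le1$. This gives $-(K_\alpha E^p)'\ge c\,r\jb{r}^{-\alpha-2}$. Since $K_\alpha E^p\le C\jb{r}^{-\alpha}$ and $E^{q-1}$ is nonincreasing, \eqref{slope} follows, with $c$ locally uniform in $\cP$.

By \eqref{slope}, $N/(n+\ell^2-1)$ is nonincreasing for large $\ell$. Apply \eqref{wr} to $w_1=G_\ell(N)$ and $w_2=E$. Then $h_1-h_2=\Lambda N-(n+\ell^2-1)$ changes sign at most once, from positive to negative, and the integral in \eqref{wr} over all of $\R^d$ vanishes. Hence $E\preceq G_\ell(N)$, and
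\[
D_{1/\ell}E\preceq D_{1/\ell}G_\ell(N)=\Phi_\omega D_{1/\ell}E .
\]
By Proposition \ref{comp} we conclude:
\begin{equation}\label{crit}
\text{if $v$ is a supersolution for $\omega$, then $U_\omega$ exists and }D_{1/\ell}E\preceq U_\omega\preceq v .
\end{equation}

\step{Step 2. The shape of the solution.}
For $\omega\in\overline\cP$ such that $U_\omega$ exists, we prove that
\begin{equation}\label{shape}
r\,y_\omega\ \text{is nondecreasing},\qquad y_\omega/r\ \text{is nonincreasing}.
\end{equation}
By Proposition \ref{Phi}(2), $D_\lambda U_\omega$ is a supersolution for $\lambda>1$. Hence $y_\omega(r)\le\lambda y_\omega(\lambda r)$, which is the first assertion.

The second says that $\log U_\omega$ is convex in $\sigma=r^2$. The subsolution $D_{1/\ell}E$ has this property, and its iterates converge to $U_\omega$. So it suffices to show that $\Phi_\omega$ preserves the property. Let $u$ be a profile that is log-convex in $\sigma$. By H\"older's inequality, positive superpositions of log-convex functions are log-convex. So \eqref{rep1} shows that $N=N_\omega[u]$ is log-convex, hence convex, in $\sigma$. For $\alpha=d$ this is immediate.

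Let $w=G_1(N)$ and $a>0$. Apply \eqref{wr} to $w$ and $e^{-ar^2/2}$. It shows that $y_w/r-a$ has the sign of
\[
I(r)=\int_{B_r}w\,e^{-a|x|^2/2}\,h,\qquad h=\Lambda N-1-da+a^2|x|^2,
\]
and that $I(\infty)=0$. The function $h$ is convex in $\sigma$ and tends to $+\infty$, so $\{h<0\}$ is a bounded interval of radii. Thus $I$ is first nondecreasing, then decreasing, then nondecreasing, with $I(0)=I(\infty)=0$. It cannot be negative at one radius and positive at a larger one. Since $a>0$ is arbitrary, $y_w/r$ is nonincreasing.

\step{Step 3. Monotonicity in the parameters.}
Let $\omega\le\omega'$ componentwise in $\overline\cP$, and suppose that $v=U_{\omega'}$ exists. We claim that
\begin{equation}\label{alpha}
N_{(\alpha',p,q)}[v]\trianglerighteq N_{(\alpha,p,q)}[v].
\end{equation}
We may assume $\alpha<\alpha'$. Put $\gamma=d+\alpha-\alpha'\in(0,d)$ and $f=K_\gamma v^p$. Then $f=O(\jb{x}^{-\gamma})$ with $\gamma>d-\alpha'$. By the semigroup property of Riesz potentials, $K_{\alpha'}f$ is a positive multiple of $K_\alpha v^p$. By \eqref{shape} and Proposition \ref{ratio}, $\eta=v^p/f$ is nonincreasing. Proposition \ref{key} for $K_{\alpha'}$, with $gv^{q-1}$ in place of $g$, now gives \eqref{alpha}.

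By Lemma \ref{lin} and Proposition \ref{Phi}(1),
\[
\Phi_\omega v\preceq\Phi_{(\alpha',p,q)}v\preceq\Phi_{\omega'}v=v .
\]
So by \eqref{crit}, $U_\omega$ exists and $U_\omega\preceq U_{\omega'}$. This is Theorem \ref{mono}(1), and the choice $\omega'=(d,p,q)$ gives part (2).

For part (3), let $\omega\in\cE$ and $q>1$. The quotient $N_\omega[U_\omega]/U_\omega^{q-1}$ is decreasing, so $G_1(U_\omega^{q-1})\preceq U_\omega$ by Lemma \ref{lin}. Thus $U_\omega$ is a supersolution for $(d,q-1,1)$. By \eqref{crit} and Proposition \ref{Phi}(4), $q<m_*$ and $R_q\preceq U_\omega$. Theorem \ref{mono} is proved.

\step{Step 4. Openness and uniform bounds.}
Let $\omega\in\cE$ and $\lambda>1$. Proposition \ref{Phi}(2) gives
\[
\Phi_{\omega'}D_\lambda U_\omega\prec D_\lambda U_\omega,\qquad D_{1/\lambda}U_\omega\prec\Phi_{\omega'}D_{1/\lambda}U_\omega
\]
for $\omega'=\omega$. By Proposition \ref{Phi}(3), these relations persist for $\omega'\in\cP$ near $\omega$. For such $\omega'$, Proposition \ref{comp} gives $\omega'\in\cE$ and $D_{1/\lambda}U_\omega\preceq U_{\omega'}\preceq D_\lambda U_\omega$. So $\cE$ is open, and letting $\lambda\to1$ shows that $\omega\mapsto y_\omega$ is continuous from $\cE$ to $X_+$.

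If $\mathcal K\subset\cE$ is compact, then $\{y_\omega:\omega\in\mathcal K\}$ is compact in $X_+$. Hence $y_\omega\le C\min\{r,1\}$, and $y_\omega(r)\to1$ as $r\to\infty$, uniformly on $\mathcal K$. Integrating, we obtain $C^{-1}e^{-r/\theta}\le U_\omega\le Ce^{-\theta r}$. By \eqref{amp}, $Q_\omega(0)\sim_{\mathcal K}1$. Finally $|Q_\omega'|+|Q_\omega'|/r\le CQ_\omega$, and
\[
Q_\omega''=(1-H)Q_\omega-(d-1)Q_\omega'/r,\qquad 0<H=N_\omega[Q_\omega]\le1+d\,z_\omega\le C.
\]
This proves Theorem \ref{apriori}(1).

\step{Step 5. Blow-up at the boundary of $\cE$.}
Let $\omega_n\in\cE$ converge to $\omega\in\cP$, and suppose that $Q_{\omega_n}(0)$ is bounded along a subsequence. We show that $\omega\in\cE$.

By Step 1, $U_{\omega_n}/D_{1/\ell}E$ is nonincreasing for a fixed $\ell$. So the integrals in \eqref{amp} are bounded, and hence so is $z_{\omega_n}$ along the subsequence. By \eqref{shape}, $y_{\omega_n}(r)\le Cr$. By the Arzel\`a--Ascoli theorem, a further subsequence of $U_{\omega_n}$ converges locally uniformly to some $U\ge e^{-Cr^2/2}$. Since $U/D_{1/\ell}E$ is nonincreasing, $U$ is an exponentially decaying weight. Proposition \ref{Phi}(3) gives $U=\Phi_\omega U$, so $\omega\in\cE$. This proves Theorem \ref{apriori}(2).

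\step{Step 6. End of the proofs.}
Let $q>1$ and $p+q<m_*$. Theorem \ref{mono} gives
\[
\frac{R_{p+q}}{R_{p+q}(0)}\le U_\omega\le\frac{R_q}{R_q(0)},\qquad1\le1+d\,z_\omega\le R_{p+q}(0)^{p+q-1}.
\]
Hence $U_\omega\sim_{d,p,q}\jb{x}^{-(d-1)/2}e^{-|x|}$ and $\int|x|^{-\alpha}U_\omega^p\sim_{d,p,q}(d-\alpha)^{-1}$. With \eqref{amp} this proves Theorem \ref{apriori}(3).

In Corollary \ref{range}, the case $d\le2$ and the statements involving $m_*$ follow from Theorem \ref{mono}(2) and (3). If $s=\max\{p,q+1\}<p_*$, then $(\alpha,s,s-1)\in\cE$ by Theorem \ref{known}, so $\omega\in\cE$ by Theorem \ref{mono}(1). Finally let $s=\max\{2,p_*\}\le\min\{p,q+1\}$. If $\omega\in\cE$, then $(\alpha,s,s-1)\in\cE$. By Theorem \ref{apriori}(1), this contradicts the last part of Theorem \ref{known}. \qed

\section{Non-degeneracy and uniqueness}\label{s5}

\subsection{Non-degeneracy}

We prove Theorem \ref{nondeg}. By Propositions \ref{sym} and \ref{Phi}(4), we may assume that $Q$ is a profile with $y_Q(\infty)=1$. Put $V=K_\alpha Q^p$ and $H=VQ^{q-1}$. Since $|\nabla Q|\le CQ$, the function $\nabla V=K_\alpha\nabla(Q^p)$ is H\"older continuous, and so $Q\in C^3$. Differentiating the equation gives $\partial_jQ\in\operatorname{Ker}L$. Conversely, let $\phi\in\operatorname{Ker}L$.

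\step{Step 1. Decay.}
Let $0<k<1$. Outside a large ball $qH\le(1-k)/2$, so there $(-\Delta+1-qH)Q^k\ge\frac{1-k}2Q^k$ by \eqref{barrier}. On the other hand $|(-\Delta+1-qH)\phi|\le CQ^q\le CQ^k$. The maximum principle for bounded functions in an exterior domain gives
\begin{equation}\label{decay}
|\phi|\le C_kQ^k\qquad\text{for every }k\in(0,1).
\end{equation}
In particular $Q^{p-1}\phi$ decays exponentially.

\step{Step 2. Reduction to radial functions.}
The matrix $\nabla^2Q(0)$ is a negative multiple of the identity. After subtracting a combination of the $\partial_jQ$, we may therefore assume $\nabla\phi(0)=0$. We must show that $\phi=0$.

Fix a unit vector $\nu$, let $\phi^0$ be the reflection of $\phi$ in $\partial\Sigma_0$, and put $\psi_s=\phi-\phi^0+s\,\partial_\nu Q$ for $s\in\R$. Then $\psi_s$ is odd under this reflection and $L\psi_s=0$. For $x\in\Sigma_0$,
\[
K_\alpha(Q^{p-1}\psi_s)(x)=\int_{\Sigma_0}\big(|x-\xi|^{-\alpha}-|x-\xi^0|^{-\alpha}\big)(Q^{p-1}\psi_s)(\xi)\,d\xi .
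\]
With \eqref{decay}, this shows that $\psi_s$ is admissible in $\Sigma_0$. It also shows that $\psi_s\le0$ in $\Sigma_0$ implies $(-\Delta+1)\psi_s\le0$ there.

On $\Sigma_0\cap B_\rho$ we have $\partial_\nu Q\le-c\,x\cdot\nu$ and $|\phi-\phi^0|\le C\,x\cdot\nu$. By Lemma \ref{loc}(1), $\psi_s\le0$ in $\Sigma_0$ for large $s$, and this fails for very negative $s$. Let $s_0$ be the least $s$ for which it holds. Lemma \ref{loc}(2) gives $\psi_{s_0}\equiv0$. Taking the gradient at the origin, we find $s_0=0$. Thus $\phi=\phi^0$ for every $\nu$, and $\phi$ is radial.

\step{Step 3. The radial kernel.}
We use a linear form of the sliding argument. The dilation $D_\lambda Q$ solves $-\Delta v+\lambda^2v=\lambda^{2+d-\alpha}(K_\alpha v^p)v^q$. Differentiating at $\lambda=1$ gives
\[
L(x\cdot\nabla Q)=(2+d-\alpha)HQ-2Q .
\]
For $t\ge0$ let $\eta_t=(\phi+t\,x\cdot\nabla Q)/Q=\phi/Q-t\,ry_Q$. Then $-\operatorname{div}(Q^2\nabla\eta_t)=Q^2H\,\Xi_t$, where
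\[
\Xi_t=(q-1)\eta_t+p\,\frac{K_\alpha(Q^p\eta_t)}V+t(2+d-\alpha)-\frac{2t}H .
\]
Hence
\begin{equation}\label{flux}
-|\partial B_r|\,Q^2\eta_t'=\int_{B_r}Q^2H\,\Xi_t .
\end{equation}
By \eqref{decay} with $k$ close to $1$, we have $H\Xi_t\to-2t$ at infinity. So the right side of \eqref{flux} has a limit as $r\to\infty$. This limit is $0$: otherwise $|\eta_t|$ would grow faster than $e^{r}$, contrary to \eqref{decay}. By l'H\^opital's rule and $y_Q(\infty)=1$,
\[
-\eta_t'(r)\to t\quad(r\to\infty),\qquad-\eta_t'(r)/r\to H(0)\,\Xi_t(0)/d\quad(r\to0).
\]
Thus $-\eta_t'\in X$, and it depends affinely on $t$. We claim:
\begin{equation}\label{strict}
\text{if $t>0$ and $\eta_t$ is nonincreasing, then }-\eta_t'\in X_+ .
\end{equation}
Consider the average of $\Xi_t$ over $B_r$ with respect to $Q^2H\,dx=Q^{q+1}V\,dx$. The average of $(q-1)\eta_t$ is nonincreasing in $r$. So is the average of the second term, by Proposition \ref{key} with $f=Q^p$ and $g=Q^{q+1}$. The average of $-2t/H$ is strictly decreasing. Therefore the average of $\Xi_t$ decreases strictly from $\Xi_t(0)$ to $0$. By \eqref{flux} and the two limits above, \eqref{strict} follows.

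First apply \eqref{strict} with $\phi$ replaced by $0$. By \eqref{shape} it gives $(ry_Q)'\in X_+$. Returning to $\phi$, we deduce that $\eta_t$ is nonincreasing for large $t$. By \eqref{strict} and the openness of $X_+$, the least $t\ge0$ with this property is $t=0$. So $\phi/Q$ is nonincreasing. The same holds for $-\phi/Q$, and so $\phi$ is a multiple of $Q$. Since $LQ=-(p+q-1)HQ\ne0$, we conclude that $\phi=0$. \qed

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{uniq}]
By Proposition \ref{sym}, two positive solutions can be translated so that both are centered at the origin. By Proposition \ref{Phi}(4) they correspond to fixed points of $\Phi_\omega$. A fixed point is both a subsolution and a supersolution, so by Proposition \ref{comp} the two fixed points coincide. Hence so do the two solutions.
\end{proof}

\appendix
\section{A linear eigenvalue problem}

\begin{proof}[Proof of Lemma \ref{eig}]
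Since $N$ is bounded and vanishes at infinity, $\int N\varphi^2$ is weakly continuous on $H^1$. So
\begin{equation}\label{ray}
\Lambda^{-1}=\sup\Big\{\int N\varphi^2:\ \int|\nabla\varphi|^2+m^2\varphi^2=1\Big\}
\end{equation}
is attained. By the usual Perron--Frobenius argument, $\Lambda$ is a simple eigenvalue and the only one with a positive eigenfunction $w$. In particular $w$ is radial, and it decays exponentially by comparison. Normalize by $w(0)=1$. Then
\begin{equation}\label{volt}
-r^{d-1}w'(r)=\int_0^r(\Lambda N-m^2)\,w\,s^{d-1}ds,
\end{equation}
so $w\in C^2(\R^d)$. The decay of $w$ forces the integral over $(0,\infty)$ to vanish. As $\Lambda N-m^2$ is strictly decreasing, it is first positive and then negative. Hence $y=y_w>0$ on $(0,\infty)$, and $y/r\to(\Lambda N(0)-m^2)/d>0$ at the origin.

The function $y$ is a global positive solution of
\[
y'=y^2-m^2-\frac{d-1}r\,y+\Lambda N .
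\]
Given $\varepsilon\in(0,m)$, choose $r_\varepsilon$ with $\Lambda N(r_\varepsilon)<\varepsilon m/2$ and $(d-1)/r_\varepsilon<\varepsilon/2$. Let $r\ge r_\varepsilon$. Where $y>m+\varepsilon$ we have $y'\ge y(y-m)/2$, which forces blow-up at a finite radius. Where $y<m-\varepsilon$ we have $y'\le-\varepsilon m/2$, which forces $y$ to reach $0$. Therefore $|y-m|\le\varepsilon$ on $[r_\varepsilon,\infty)$, and $w$ is a profile with $y(\infty)=m$.

Let $N_n\to N$ uniformly, with eigenvalues $\Lambda_n$ and normalized eigenfunctions $w_n$. By \eqref{ray}, $\Lambda_n\to\Lambda$. By \eqref{volt} and Gronwall's inequality, $w_n\to w$ and $w_n'/r\to w'/r$ locally uniformly on $[0,\infty)$. The same $r_\varepsilon$ serves for $w_n$ when $n$ is large. Hence $y_{w_n}\to y_w$ in $X$.
\end{proof}

\end{document}
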